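# On varieties in $\mathbf P^N$ with no $k$-secant lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** A smooth variety of large degree and codimension $c$ in $\mathbf P^N$, $N\ge 4c-2$, is shown to have the multisecant lines predicted by a dimension count. For every $k\ge9$ it follows that the smooth varieties of codimension $c$ in $\mathbf P^N$ with no $k$-secant lines form finitely many families if and only if $k(c-1)\le 2N-2$.

## Introduction

Let $X\subset\mathbf P^N$ be smooth, of dimension $n$, codimension $c\ge2$ and degree $d$. A line is *$k$-secant* if it meets $X$ in length at least $k$ or lies on $X$. It is *proper* if it does not lie on $X$. The $k$-secant lines are expected to depend on
$$e=2N-2-k(c-1)$$
parameters. The basic question is whether the varieties that lack the expected multisecants form finitely many families.

This has been studied one case at a time. After the classical work on space curves, Aure [1] treated surfaces in $\mathbf P^4$, Bauer [2] surfaces in $\mathbf P^5$, Di Rocco and Ranestad [7] surfaces in $\mathbf P^6$, and Mezzetti [16] threefolds in $\mathbf P^5$. Ran [17] treated multisecants through a general point of $\mathbf P^N$ in codimension two. In arbitrary codimension, the theorems of Beheshti–Eisenbud [3] and Gruson–Peskine [13] bound families of multisecants from above. Existence is a different matter, because the enumerative formulas contain terms of both signs and of comparable size.

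We proceed in three stages.

- Section 1 gives examples, and section 2 sets up the count of multisecants.
- Sections 3 and 4 prove a structure theorem. A variety of small codimension and large degree lies in the *smooth locus* of a variety $Y$ of bounded degree, and its normal bundle in $Y$ has rapidly increasing Chern numbers.
- Section 5 finds lines of high contact with $Y$, and section 6 deforms them to multisecants of $X$.

In codimension two, the structure theorem corresponds to the known fact that varieties of large degree on a fixed hypersurface are complete intersections; see Ellia–Franco [8]. Hartshorne's conjecture on complete intersections is not assumed anywhere.

**Main theorem.** *Let $N\ge4c-2$, $k\ge3$ and $e\ge0$. There is a number $d_0(N)$ with the following property. For every smooth $X\subset\mathbf P^N$ of codimension $c$ and degree $d\ge d_0(N)$, the points of $X$ lying on $k$-secant lines form a nonempty closed set of dimension at least $\min(e,n)$.*

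*If $e\ge n$ and some point of $X$ lies on no $k$-secant line, then $d$ divides $((k-1)!)^c$.*

The hypothesis $N\ge4c-2$ is automatic if $k\ge9$ and $e\ge0$, and also if $k\ge6$ and $e\ge n$. Together with the examples of section 1, this gives:

**Corollary.** *Fix $N$, $c\ge2$ and $k$, and consider the smooth varieties of codimension $c$ in $\mathbf P^N$.*

1. *For $k\ge9$, those with no $k$-secant lines form finitely many families if and only if $k(c-1)\le2N-2$.*
2. *For $k\ge6$, those not covered by their $k$-secant lines form finitely many families if and only if $(k-1)(c-1)\le N-1$.*

## Notation

We work over $\mathbf C$. Varieties are irreducible, and $h$ denotes the hyperplane class and its pullbacks. The following results are used; for the first three see [15, §§1.6, 3.2, 3.3].

- **Barth–Larsen.** For $X$ smooth, $H^j(\mathbf P^N,\mathbf Z)\to H^j(X,\mathbf Z)$ is bijective for $j\le n-c$. If $n-c\ge2$, then $\operatorname{Pic}X=\mathbf Zh$.
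- **Fulton–Hansen.** If $P$ and $Y\subset\mathbf P^N$ are projective varieties and $g:P\to\mathbf P^N$ satisfies $\dim g(P)+\dim Y>N$, then $g^{-1}(Y)$ is connected.
- **Khovanskii–Teissier.** For nef classes $q,h$ on a projective $w$-fold, the sequence $q^jh^{w-j}$ is log-concave without internal zeros.
- **Grothendieck** [12, XIII.2]. Let $M$ be cut out by $u$ equations in $J$, where $J$ is a projective variety or a normal germ. If $M$ is the union of two proper closed subsets, they meet in dimension at least $\dim J-u-1$.
- **Lefschetz** [11, II.1.2]. If $U$ is smooth and quasi-projective and $U'$ is a general linear section, then $H^j(U)\to H^j(U')$ is bijective for $j<\dim U'$ and injective for $j=\dim U'$.
- **Multidegrees** [5, Theorem A]. Let $Z$ be a subvariety of a product of projective spaces with hyperplane classes $H_i$, and let $\sum x_i=\dim Z$. Then $Z\cdot\prod H_i^{x_i}>0$ if and only if, for every set $I$ of factors, the projection of $Z$ to them has dimension at least $\sum_{i\in I}x_i$.

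From section 2 on we assume $N\ge4c-2$, that is, $n\ge3c-2$. Then $n\ge2c$, and $H^{2j}(X,\mathbf Z)=\mathbf Zh^j$ for $j<c$. Let $\mathcal N$ be the normal bundle of $X$. Since $\mathcal N(-1)$ is globally generated and $c_c(\mathcal N)=dh^c$,
$$c_j(\mathcal N(-1))=\nu_jh^j,\qquad \nu_j\in\mathbf Z_{\ge0},\qquad d=\nu_0+\dots+\nu_c .$$

Let $P_k$ be the variety of tuples $(\ell,p_1,\dots,p_k)$, where $\ell$ is a line and $p_i\in\ell$. Write $\lambda$ for the Plücker class and put $h_i=p_i^*h$. The divisor $\Delta_{ij}=\{p_i=p_j\}$ has class $h_i+h_j-\lambda$.

For $Y\subset\mathbf P^N$, let $A_k(Y)\subset P_k$ be the closed set where the subscheme $p_1+\dots+p_k$ of $\ell$ lies in $Y$. Where all the $p_i$ are smooth points of $Y$, it is locally defined by $k\operatorname{codim}Y$ equations. The set in the main theorem is $p_1(A_k(X))$.

## 1. Construction of varieties with few multisecants

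**1.1. Complete intersections of large degree.** Let $X$ be cut out by $c$ general forms of degree $t\ge k-1$. Such forms restrict surjectively to every subscheme of length $k$ of a line. Hence $A_k(X)$ is the zero locus of a general section of a globally generated bundle of rank $kc$ on $P_k$. It is empty if $e<0$, and has dimension at most $e$ otherwise.

Since $t$ is arbitrary, this proves both "only if" statements of the corollary. It also shows that the bound $\min(e,n)$ is optimal.

**1.2. Complete intersections of degree $(k-1)^c$.** Take $t=k-1$. Every $k$-secant line now lies on $X$, so $A_k(X)$ is empty or has dimension at least $k$. For $0\le e<k$ it is therefore empty. Thus the degree hypothesis cannot be omitted.

## 2. Counting multisecant lines

### 2.1. The multisecant class

Suppose that $X$ lies in the smooth locus of a variety $Y\subset\mathbf P^N$ of dimension $n+s$, $s\ge1$. Let $\alpha\in H^{2s}(Y,\mathbf Z)$ be its class, and write $c_j(N_{X/Y})=\kappa_jh^j$ for $j<s$. On $A_k(Y)$ put
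$$D_i=\sum_{j<i}\Delta_{ji},\qquad \varepsilon_i=p_i^*\alpha+\sum_{j<s}\kappa_jh_i^j(-D_i)^{s-j}.$$
For a closed set $Z\subset A_k(Y)$, let $Z_i\subset Z$ be the locus where $p_1+\dots+p_i\subset X$. The next lemma is a form of the residual intersection and iteration methods of [10, §9.2] and [14].

**Lemma 2.1.** *Cap product with $\varepsilon_i$ carries homology classes supported on $Z_{i-1}$ to classes supported on $Z_i$.*

*Proof.* It suffices to show that $\varepsilon_i$ vanishes on $Z_{i-1}\setminus Z_i$. Let $\sigma_j$ be the tautological sections of the universal line over $(Z_{i-1})_{\rm red}$. The ideal of $X$ pulls back into $\mathcal O(-\sigma_1-\dots-\sigma_{i-1})$, and that of $Y$ into $\mathcal O(-\sigma_1-\dots-\sigma_i)$. Restriction to $\sigma_i$ gives a map
$$p_i^*\mathcal I_{X/Y}\to\mathcal O(-D_i),$$
which is surjective outside $Z_i$. It lifts $p_i$ to a morphism $Z_{i-1}\setminus Z_i\to Bl_XY$, under which the exceptional class $E$ pulls back to $D_i$. On $Bl_XY$ the key formula [10, §6.7] reads $\alpha+\sum_{j<s}\kappa_jh^j(-E)^{s-j}=0$. Q.E.D.

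### 2.2. Multisecants through a point of $X$

**Proposition 2.2.** *Assume $e\ge n$, that is, $(k-1)(c-1)\le N-1$. If $x\in X$ lies on no $k$-secant line, then $d$ divides $((k-1)!)^c$.*

*Proof.* Take $Y=\mathbf P^N$ and $Z=\{p_1=x\}$. Then $\alpha=dh^c$, $Z_1=Z$ and $Z_k=\emptyset$. Hence $\varepsilon_2\cdots\varepsilon_k\cap[Z]=0$.

On the locus $p_1=\dots=p_{i-1}=x$ we have $D_i=(i-1)\Delta_{1i}$, $h_i\Delta_{1i}=0$ and $\Delta_{1i}^2=-\lambda\Delta_{1i}$. So there
$$\varepsilon_i\equiv-(i-1)^c\lambda^{c-1}\Delta_{1i}\pmod d.$$
By induction, the product is congruent to $\pm((k-1)!)^c\lambda^{(k-1)(c-1)}$ times the class of $\{p_1=\dots=p_k=x\}$. This locus is a $\mathbf P^{N-1}$ with hyperplane class $\lambda$. Now multiply by $\lambda^{e-n}$. Q.E.D.

**Corollary 2.3.** *If $e\ge n$ and $X$ has no proper $k$-secant lines, then $d\le\max\{((k-1)!)^c,\,n^c\}$.*

*Proof.* Either Proposition 2.2 applies, or $X$ is covered by lines. In the second case a free line has $-K_X\cdot\ell\ge2$, so $\nu_1\le n-1$. Global generation gives $\nu_j\le\nu_1^j$, and hence $d\le n^c$. Q.E.D.

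## 3. Equations and Chern numbers

Define $\mathbf P^N=V_0\supset V_1\supset\dots\supset V_c=X$ as follows. Take a form of least degree $\delta_{i+1}$ that vanishes on $X$ but not on $V_i$. Let $V_{i+1}$ be a component, containing $X$, of its zero locus in $V_i$. Then $\delta_1\le\dots\le\delta_c$ and $\deg V_i\le\Pi_i:=\delta_1\cdots\delta_i$.

### 3.1. A converse to Bézout's inequality

Estimates of the following type are due to Chardin–Philippon [6] and Walsh [18]. We prove the version we need.

**Lemma 3.1.** *There is a constant $C_N$ such that $\Pi_c\le C_Nd$.*

*Proof.* The Hilbert function $H$ of a variety of dimension $m$ satisfies
$$H(Ma)\ge(H(a)-m)\binom{M+m-1}{m}\ge\frac{H(a)M^m}{(m+1)!}\qquad(M,a\ge1).\tag{1}$$
To see this, embed the variety by forms of degree $a$ and project it generically to $\mathbf P^m$. A general fibre contains $H(a)-m$ independent points. So there are $H(a)-m$ linear forms independent over the coordinate ring of $\mathbf P^m$, which gives (1).

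Let $H_i$ be the Hilbert function of $V_i$, and put $\delta_0=\Pi_0=1$. We claim that
$$H_i(t)\ge\gamma_i\Pi_i(t+1)^{N-i}\qquad\text{for }t\ge\delta_i-1,$$
with $\gamma_i>0$ depending only on $N$ and $i$. This is clear for $i=0$. For the inductive step put $\delta=\delta_{i+1}$ and $m=N-i-1$. By the minimality of $\delta$,
$$H_{i+1}(\delta)\ge H_{i+1}(\delta-1)=H_i(\delta-1)\ge\gamma_i\Pi_{i+1}\delta^m.$$
For $t\ge\delta$, apply (1) with $a=\delta$ and $M=\lfloor t/\delta\rfloor\ge(t+1)/2\delta$. This proves the claim. Finally take $i=c$ and let $t\to\infty$. Q.E.D.

### 3.2. A bound of Halphen type

**Proposition 3.2.** *For $0\le j<c$ we have $\nu_j\le C'_N\,d/(\delta_1\cdots\delta_{c-j})$. The sequence $(\nu_j)$ is log-concave without internal zeros.*

*Proof.* For a variety $V$ of dimension $m$, let $R_V\subset\mathbf P^N\times\mathbf P^N$ be the closure of $\{(p,q):p\in V_{\rm reg},\ q\in T_pV\}$. With $h,\xi$ the two hyperplane classes, put $a_j(V)=R_V\cdot h^{m-j}\xi^{m+j}$. Then $a_j(X)=\nu_jd$, so the last assertion follows from Khovanskii–Teissier.

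Let $W$ be a component of a proper intersection $V\cap\{F=0\}$, with $\deg F=\delta$. We claim that
$$a_j(W)\le\delta\,a_j(V)+\delta(\delta-1)\,a_{j-1}(V).\tag{2}$$
Take a general form $G$ of degree $\delta$, and put $F_t=F+tG$ and $W_t=V\cap\{F_t=0\}$. For general $t$, $R_{W_t}$ is a component of the locus cut on $R_V$ by $F_t(p)=0$ and $d_pF_t(q)=0$. These equations have bidegrees $(\delta,0)$ and $(\delta-1,1)$. So Bézout's theorem gives (2) for $W_t$.

On the normalization of $V$, near a general point of a divisor over $W$, the function $F/G$ is a power of a local coordinate $z$. The level sets of $z$ map into the $W_t$. They are immersed in $\mathbf P^N$, and their tangent spaces converge to those of $W$ as $z\to0$. Thus $R_W$ is a component of the limit cycle of $R_{W_t}$, and (2) follows.

Iterating (2) bounds $a_j(X)$ by $\Pi_c$ times the $j$-th elementary symmetric function of the $\delta_i$. Hence $\nu_jd\le\binom cj\Pi_c^2/(\delta_1\cdots\delta_{c-j})$, and Lemma 3.1 applies. Q.E.D.

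## 4. The structure of varieties of large degree

**Theorem 4.1.** *Fix $N\ge4c-2$, and take a sequence of smooth varieties $X\subset\mathbf P^N$ of codimension $c$ with $d\to\infty$. After passing to a subsequence, there are an integer $s$, $1\le s\le c$, and varieties $Y\supset X$ of dimension $n+s$ and bounded degree, such that:*

*(a) $Y$ is smooth along $X$, $\dim\operatorname{Sing}Y<s$, and $H^j(Y_{\rm reg},\mathbf Q)=H^j(\mathbf P^N,\mathbf Q)$ for $j\le2s$;*

*(b) the class $\alpha$ of $X$ in $Y$ becomes $(d/\deg Y)\,h^s$ in the rational cohomology of a resolution of $Y$;*

*(c) rationally $c_j(N_{X/Y})=\kappa_jh^j$, where $\kappa_s=d/\deg Y$ and $\kappa_j/\kappa_{j-1}\to+\infty$ for $1\le j\le s$.*

The proof occupies this section. Since $d\le\Pi_c$, we may assume that $\delta_1,\dots,\delta_r$ are constant and $\delta_{r+1}\to\infty$, for some $r<c$. Put $Y=V_r$ and $s=c-r$. Proposition 3.2 gives
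$$\nu_j=o(d)\qquad(j<s).\tag{3}$$

"Bounded" means bounded along the sequence, and we discard finitely many terms freely. The varieties $Y$ lie in a family of finite type. By noetherian induction, loci defined from $Y$ alone have bounded degree. Examples are its singular locus, the ramification locus of its normalization, and the components of $A_k(Y)$.

A form of bounded degree that vanishes on $X$ also vanishes on $Y$. In particular $X\not\subset\operatorname{Sing}Y$. In 4.2 and 4.3 we assume $r\ge1$, since their conclusions are trivial for $Y=\mathbf P^N$.

### 4.1. Quotients of the normal bundle

The tool for proving smoothness is the following lemma. Degrees of quotients of $\mathcal N$ serve a related purpose in Fedorov's work [9] on varieties with $d<n$.

**Lemma 4.2.** *For each $X$, let $f:W\to X$ be generically finite onto its image, with $W$ smooth and projective of dimension $w\ge c$. Let $f^*\mathcal N(-1)\to G$ be a map of generic rank greater than $r$ to a globally generated bundle. Then*
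$$\mu(G):=c_1(G)h^{w-1}/h^w\longrightarrow\infty .$$

*Proof.* After blowing up $W$, the image is a quotient bundle $Q$, with kernel $K$ of rank less than $s$. The sheaf $G/Q$ is globally generated, so $\mu(Q)\le\mu(G)$.

We have $dh^c=c_{\rm top}(K(1))\,c_{\rm top}(Q(1))$ and $c(K)=c(\mathcal N(-1))/c(Q)$. Therefore
$$dh^c=\sum_{j<s}\nu_jP_j,$$
where the $P_j$ are universal polynomials of degree $c$ in $h$ and the Chern classes of $Q$.

Since $Q$ is globally generated, Schubert calculus shows that a Chern monomial of degree $i$, multiplied by $h^{w-i}$, lies between $0$ and a constant times $c_1(Q)^ih^{w-i}$. By Khovanskii–Teissier, $c_1(Q)^ih^{w-i}\le\mu(Q)^ih^w$. Hence $d\le C(1+\mu(G))^c\sum_{j<s}\nu_j$, and (3) finishes the proof. Q.E.D.

### 4.2. The Gauss map of $Y$ along $X$

**Lemma 4.3.** *The rational map $\gamma:x\mapsto T_xY$ is a morphism on $X$.*

*Proof.* Take Jacobian minors of equations of $Y$ and remove their fixed divisor on $X$. This shows that $\gamma$ is given by sections of $\mathcal O_X(t)$, with $t$ bounded, whose base locus $\Sigma$ has codimension $u\ge2$. Suppose that $\Sigma\ne\emptyset$.

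Let $\pi:X'\to X$ be a resolution of the graph of $\gamma$ that is an isomorphism outside $\Sigma$. On $X'$ there is a sequence of bundles
$$0\to K\to\pi^*\mathcal N(-1)\to Q\to0,$$
where $Q$ is the pullback of the universal quotient of rank $r$. We have $q:=c_1(Q)=th-\mathcal E$, with $\mathcal E$ effective and supported on $\pi^{-1}(\Sigma)$.

*Step 1: $u\le c$.* Let $x$ be a general point of a component of $\Sigma$ of codimension $u$. Trivialize $\mathcal N(-1)$ on a neighbourhood $U$ of $x$. Let $\mathcal A\subset U\times\mathbf C^c$ be the image of the total space of $K$, and let $\mathcal B\subset U\times(\mathbf C^c)^*$ be the image of its annihilator. These are closed and irreducible, of codimensions $r$ and $s$.

By Zariski's main theorem, two different subspaces $K_1,K_2$ occur over $x$. Choose $v\in K_1$ and a linear form $\omega$ with $\omega(K_2)=0$ and $\omega(v)\neq0$. The preimages of $\mathcal A$ and $\mathcal B$ in $U\times\mathbf C^c\times(\mathbf C^c)^*$ meet at $(x,v,\omega)$ in codimension at most $c$. Near this point the intersection lies over $\Sigma$, because $\omega(v)\ne0$. Thus $u\le c$.

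If $u=c$, the intersection must contain the whole fibre over $x$. In that case the subspaces $K$ over $x$ fill $\mathbf C^c$, and their annihilators fill $(\mathbf C^c)^*$.

*Step 2: two intersection numbers.* Put $w=n-u\ge c$ and
$$m_0=\mathcal E\,q^{u-1}h^w,\qquad m_1=\mathcal E\,q^uh^{w-1}.$$
Since $q$ is nef and $th-q$ is effective, $m_1\le t^{u+1}d$. We claim that $m_0\ge d$.

If $u<c$, then $\pi_*(\mathcal Eq^{u-1})$ is a nonzero effective class of codimension $u$. By Barth–Larsen its degree is a multiple of $d$, as required.

Suppose $u=c$, and compute over a general linear section of $X$ of dimension $c$. This section meets $\Sigma$ in finitely many points. For classes $\varphi,\psi$ of codimensions $s,r$ coming from the Grassmannian, put
$$\iota(\varphi,\psi)=\pi_*\varphi\cdot\pi_*\psi-\varphi\cdot\psi.$$
Schubert classes can be represented by general translates of Schubert varieties. Then $\iota$ is the sum, over the points of $\Sigma$, of the local intersection numbers of their images. So $\iota\ge0$ on pairs of Schubert classes. Moreover
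$$\iota(q^s,q^r)=t^cd-q^c=m_0.$$
Every Schubert class occurs in the corresponding power of $q$. Hence $m_0\ge\iota(\varphi,\psi)$ for all Schubert classes $\varphi,\psi$.

Take $\psi=c_r(Q)$ and $\varphi=(-1)^s[c(Q)^{-1}]_s$. On $\pi^{-1}(x)$ these are the top Chern classes of $Q$ and $K^*$, and both are nonzero by the last statement of Step 1. So both image cycles pass through $x$, and $\iota(\varphi,\psi)>0$.

By Barth–Larsen, $\pi_*\varphi\cdot\pi_*\psi$ is divisible by $d$. So is $\varphi\psi$. Indeed, in the identity
$$\nu_ch^c=c_s(K)c_r(Q)=\varphi'\psi+\sum_{j=1}^s\nu_jh^j\,[c(Q)^{-1}]_{s-j}\,c_r(Q),\qquad\varphi'=(-1)^s\varphi,$$
the classes multiplying $h^j$ on the right have codimension less than $c$, so Barth–Larsen applies to their pushforwards to $X$. Thus $m_0\ge\iota(\varphi,\psi)\ge d$.

*Step 3: the contradiction.* We now have $m_0>0$ and $m_1\le t^{u+1}m_0$. The same two inequalities hold with $\mathcal E$ replaced by one of its components $\mathcal E_0$.

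Cut $\mathcal E_0$ by $u-1$ general Plücker hyperplanes. Some component $W_1$ of the intersection is generically finite over $\pi(\mathcal E_0)$ and satisfies $\mu(Q|_{W_1})\le t^{u+1}$. A second general choice gives $W_2$ with the same properties. Since $u\ge2$, the two have disjoint images in the Grassmannian over a general point of $\pi(\mathcal E_0)$.

Let $W$ be a resolution of a dominant component of $W_1\times_{\pi(\mathcal E_0)}W_2$. On $W$, the bundle $\mathcal N(-1)$ has two different quotients $Q_1,Q_2$ of rank $r$. The map to $Q_1\oplus Q_2$ has generic rank greater than $r$, while $\mu(Q_1\oplus Q_2)\le2t^{u+1}$. This contradicts Lemma 4.2. Q.E.D.

### 4.3. Smoothness along $X$

Let $\eta:\widetilde Y\to Y$ be the normalization. Since $X$ is normal and not contained in $\operatorname{Sing}Y$, it lifts to $\widetilde Y$. Let $B\subset\widetilde Y$ be the closed set where $\widetilde Y$ is singular or $d\eta$ is not injective.

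**Lemma 4.4.** *$X\cap B$ has codimension at least two in $X$.*

*Proof.* Suppose it contains a prime divisor $\Sigma=\{g=0\}$, with $g\in H^0(\mathcal O_X(t))$. Here $t$ is bounded, since some form of bounded degree vanishes on $\operatorname{Sing}Y$ but not on $X$. We shall find $r+1$ generically independent sections of a bounded twist of $\mathcal N^*|_\Sigma$. This contradicts Lemma 4.2 on a resolution of $\Sigma$.

First suppose that $\Sigma$ lies in a variety $Y_1$ of bounded degree and of codimension at least two in $Y$. Passing repeatedly to singular loci, we may assume that $Y_1$ is smooth at the general point of $\Sigma$. Take forms $F_1,\dots,F_{r+2}$ of one bounded degree that vanish on $Y_1$ and have independent differentials at that point.

Write $F_i|_X=gG_i$. Along $\Sigma$, the restriction of $dF_i$ to $T_X$ is $G_i\,dg$. If all the $G_i$ vanish on $\Sigma$, the $dF_i$ give the required sections. If, say, $G_1|_\Sigma\ne0$, use $G_1dF_i-G_idF_1$ for $i\ge2$.

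In the remaining case, a general point $x\in\Sigma$ is a smooth point of $\widetilde Y$. It lies on a divisorial component $B_0$ of $B$, and near $x$ the map $B_0\to\eta(B_0)$ is an étale map of smooth varieties. Indeed, the loci where these conditions fail have bounded degree and codimension at least two. Since $d\eta_x$ is not injective, its image is the tangent space of $\eta(B_0)$. This space therefore contains $T_xX$. The differentials of equations of $\eta(B_0)$, which has codimension $r+1$, give the sections. Q.E.D.

**Lemma 4.5.** *$Y$ is smooth along $X$.*

*Proof.* Fix $x\in X$. Projection from a linear space of dimension $r-1$ disjoint from $Y$ and $\gamma(x)$ gives a finite map $\rho:\widetilde Y\to\mathbf P^{n+s}$. By Lemma 4.3, $\rho$ is étale at the points of $X\setminus B$ near $x$.

The fibre product $X\times_{\mathbf P^{n+s}}\widetilde Y$ is locally defined by $n+s$ equations in the normal variety $X\times\widetilde Y$. It contains the diagonal copy of $X$. Near $(x,x)$, its other components can meet this copy only over $X\cap B$, which has dimension at most $n-2$. By Grothendieck's theorem there are no other components through $(x,x)$.

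Thus, for $x'\in X\setminus B$ near $x$, the local fibre of $\rho$ over $\rho(x')$ is one reduced point. So $\rho$ has local degree one at $x$ and is a local isomorphism there. Hence $X\cap B=\emptyset$.

It follows that the lift of $X$ is open and closed in $\eta^{-1}(X)$. By Fulton–Hansen, $\eta^{-1}(X)$ is connected. So $Y$ has a single branch at each point of $X$, and that branch is smooth. Q.E.D.

### 4.4. End of the proof of Theorem 4.1

Since $\operatorname{Sing}Y$ misses $X$, its dimension is less than $c$. A general linear section of $Y$ of codimension $c$ is therefore smooth, of dimension $n+s-c\ge2s$ and codimension $r$. Barth–Larsen applies to it in degrees up to $n-2c+2s\ge2s$. Together with the Lefschetz theorem, this gives the cohomological statement in (a).

Comparing degrees on this section, we see that $\beta=\alpha-(d/\deg Y)h^s$ vanishes on $Y_{\rm reg}$. Let $\tau:Y'\to Y$ be a resolution that is an isomorphism over $Y_{\rm reg}$. By the decomposition theorem [4], $R\tau_*\mathbf Q$ is the direct sum of the intersection complex of $Y$ and a complex $\mathcal C$ supported on $\operatorname{Sing}Y$. Since $Y'$ is connected, $H^0(Y,\mathcal C)=0$. So the natural map $\mathbf Q_Y\to R\tau_*\mathbf Q$ has no component in $\mathcal C$, and $\tau^*\beta$ lies in the summand $IH^{2s}(Y)$.

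This summand injects into $H^{2s}(Y_{\rm reg})$, because $2s$ is less than the codimension of $\operatorname{Sing}Y$ in $Y$. Hence $\tau^*\beta=0$, which is (b). In particular every $s$-dimensional subvariety of $Y$ meets $X$. So $\dim\operatorname{Sing}Y<s$, completing (a).

The self-intersection formula gives $\kappa_s=d/\deg Y$. The bundle $Q=N_Y(-1)|_X$ is globally generated, with $c_1(Q)=th$ and $t$ bounded. So all its Chern classes are bounded multiples of powers of $h$, and
$$\kappa_j=\nu_j+O(\nu_0+\dots+\nu_{j-1}).$$
By (3), $\nu_s\sim d/\deg Y$ and $\nu_s/\nu_{s-1}\to\infty$. Log-concavity then gives $\nu_j/\nu_{j-1}\to\infty$ for $1\le j\le s$. Thus $\kappa_j\sim\nu_j$, and (c) follows. Q.E.D.

## 5. Lines of high contact

For a variety $Y$, let $C$ be the closed set of points $y$ at which some line has contact at least $k$ with $Y$.

**Proposition 5.1.** *Let $Y\subset\mathbf P^N$ have dimension $m\ge3$ and codimension $r$. Let $k\ge3$ and $b=2N-2-kr\ge0$. Suppose that*
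$$\dim\operatorname{Sing}Y\le\min(m-4,\,b),\qquad H^1(Y_{\rm reg},\mathbf Q)=0,\qquad H^2(Y_{\rm reg},\mathbf Q)=\mathbf Qh.$$
*Then $\dim C\ge\min(b+1,m)$.*

*Proof.* Let $\widehat Y\subset\mathbf C^{N+1}$ be the affine cone. Let $J=\mathbf P(\widehat Y^k)$ be the ruled join of $k$ copies of $Y$, with hyperplane class $\xi$. Fix distinct numbers $t_1,\dots,t_k$, and let $L\cong\mathbf P^{2N+1}$ be the linear space of tuples $a_i=v+t_iv'$.

The expected dimension of $M=J\cap L$ is $b+3$. The points of $M$ with $v\wedge v'=0$ form a Segre product $M_0=Y\times\mathbf P^1$. Every other point of $M$ gives $k$ distinct collinear points of $Y$.

*Step 1: $M\neq M_0$.* Let $U\subset J$ be the open set where every $a_i$ is nonzero and lies over $Y_{\rm reg}$. Its complement has codimension at least four. By the Gysin sequence, the punctured cone over $Y_{\rm reg}$ has no rational cohomology in degrees one and two. Its $k$-th power is a $\mathbf C^*$-bundle over $U$, so $H^2(U,\mathbf Q)=\mathbf Q\xi$. A general three-dimensional linear section $S$ of $J$ lies in $U$, and the Lefschetz theorem gives $H^2(S,\mathbf Q)=\mathbf Q\xi$.

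Suppose that $M=M_0$, and let $f\in H^2(M)$ be the pullback of the point class of $\mathbf P^1$. Choose $z,z'\in M$ over different points of $\mathbf P^1$, and a subspace $L'\subset L$ of codimension $b$ containing them.

Consider the triples formed by a linear space of dimension $\dim L'$ and two distinct points of $J$ on it. They form an irreducible variety. So we can specialize $S$ to a connected effective three-dimensional cycle $S_0$, supported in $J\cap L'$ and containing $z$ and $z'$. Some component of $S_0$ dominates $\mathbf P^1$, whence $f\xi^2\cdot S_0>0$.

Extend $f$ to a neighbourhood of $M$ that retracts onto $M$. The extension still satisfies $f^2=0$. For $S$ close to $S_0$, the class $f|_S$ is a multiple of $\xi$ with square zero, so it vanishes. But $S$ and $S_0$ are homologous in this neighbourhood, a contradiction.

*Step 2: a line of contact $k-1$.* Suppose that $C\ne Y$ and $\dim C\le b$. Let $M_1$ be the closure of $M\setminus M_0$.

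At a point $(y,\theta)\in M_0$ at most one $a_i$ vanishes, and this happens for only $k$ values of $\theta\in\mathbf P^1$. If the point also lies in $M_1$, taking a limit in $A_k(Y)$ gives a tuple with $p_i=y$ whenever $a_i\ne0$. There are thus two possibilities. Either $y\in C$, or $\theta$ is one of the $k$ special values and some line has contact $k-1$ with $Y$ at $y$ and meets $Y$ at a further point.

In particular $M_0\not\subset M_1$. By Grothendieck's theorem, $\dim(M_0\cap M_1)\ge b+2$, whereas $\dim(C\times\mathbf P^1)\le b+1$. So the second possibility occurs for a set of points $y$ of dimension at least $b+2$. A general linear space $\Lambda$ of codimension $b+1$ contains such a point $y$ and misses $C\cup\operatorname{Sing}Y$. Let $\ell$ be the corresponding line.

*Step 3: the contradiction.* Consider the pointed lines whose marked point lies in $\Lambda$ and which have contact at least $k-1$ with $Y$ there. Let $T$ be a component of this set through $(\ell,y)$. Then
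$$\dim T\ge2N-1-(k-1)r-(b+1)=r.$$
Let $P\to T$ be the universal line, $\sigma$ its marked section, and $g:P\to\mathbf P^N$ the natural map. Since $\Lambda\cap C=\emptyset$, the contact is always exactly $k-1$. Hence $\sigma$ is open and closed in $g^{-1}(Y)$. It is not all of $g^{-1}(Y)$, by the choice of $\ell$.

The map $g$ is generically finite onto its image. Indeed, a fibre of its Stein factorization that meets $\sigma$ lies in $\sigma$. On such a fibre $-\sigma=\lambda-2h=\lambda$ is ample, so $-\sigma$ is ample on nearby fibres. A general fibre misses $\sigma$, and must therefore be a point.

Thus $\dim g(P)\ge r+1$, and $g^{-1}(Y)$ is connected by Fulton–Hansen. This is the desired contradiction. Q.E.D.

## 6. Proof of the main theorem

The divisibility statement is Proposition 2.2. Put $e'=\min(e,n)$. For fixed $N$ there are only finitely many pairs $(c,k)$ with $e\ge0$. So if the first statement fails, it fails along a sequence with $c,k$ fixed and $d\to\infty$. Take $Y$ and $s$ as in Theorem 4.1.

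Proposition 5.1 applies to $Y$ with $b=e+k(s-1)$, and gives $\dim C\ge s+e'$. Choose an irreducible family of lines of contact at least $k$ whose contact points fill a set of at least that dimension. Its general contact point is smooth on $Y$. View the family in the locus $p_1=\dots=p_k$, and let $Z$ be a component of $A_k(Y)$ containing it. Then
$$z:=\dim Z\ge e+ks,\qquad \dim p_i(Z)\ge s+e'\quad\text{for all }i.\tag{4}$$

Fix a very ample class $A$ on $P_k$. We shall show that
$$\Theta=\varepsilon_1\cdots\varepsilon_k\,h_1^{e'}A^{z-ks-e'}\cdot Z>0\tag{5}$$
for large $d$. By Lemma 2.1, $h_1^{e'}$ is then nonzero on $A_k(X)$. Hence $p_1(A_k(X))$ is nonempty of dimension at least $e'$, contrary to the choice of the sequence.

By Theorem 4.1(b), we may replace $p_i^*\alpha$ by $\kappa_sh_i^s$ in (5). By 4.1(c),
$$\varepsilon_i=\kappa_s\,(h_i^s+o(1)),\tag{6}$$
where $o(1)$ is a polynomial in $\lambda,h_1,\dots,h_k$ whose coefficients tend to zero. Since $Z$ has bounded degree, the intersection numbers of these classes and $A$ on $Z$ are bounded integers.

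*Case (a): the lines of $Z$ lie on $Y$.* Then $Z$ is the full preimage in $P_k$ of a family of lines of dimension $z-k$. Its projection to any $j\ge2$ of the points has dimension $z-k+j\ge e'+js$. Together with (4), the multidegree criterion gives
$$h_1^{s+e'}h_2^s\cdots h_k^s\,A^{z-ks-e'}\cdot Z\ge1.$$
So (5) follows from (6).

*Case (b): the general line of $Z$ does not lie on $Y$.* Then $Z$ is generically finite over its image in the Grassmannian. Group the indices into clusters, with $i$ and $j$ in the same cluster if $p_i=p_j$ on $Z$. Points from two different clusters generically determine the line, so the projection to them has image of dimension $z$.

Call a cluster of size $\mu$ *small* if its point moves in dimension less than $\mu s$. Two small clusters would give $z<ks$, so there is at most one. Renumber so that the first cluster is $\{1,\dots,\mu\}$ and no other cluster is small.

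For $i\le\mu$ we have $D_i=(i-1)(2h_1-\lambda)$ on $Z$. Thus $\varepsilon_1=\kappa_sh_1^s$, and for $2\le i\le\mu$,
$$\varepsilon_i=\sum_{j=0}^s\kappa_j\,(i-1)^{s-j}\,h_1^j(\lambda-2h_1)^{s-j}.$$
By 4.1(c), every coefficient of this polynomial in $h_1,\lambda$ is positive for large $d$. Hence
$$\varepsilon_1\cdots\varepsilon_\mu=\sum_{j=s}^{\mu s}b_jh_1^j\lambda^{\mu s-j},\qquad b_j>0.$$
Applying (6) to the remaining factors, we obtain
$$\Theta=\kappa_s^{k-\mu}\sum_jb_j\Big(h_1^{j+e'}\lambda^{\mu s-j}h_{\mu+1}^s\cdots h_k^s\,A^{z-ks-e'}\cdot Z+o(1)\Big).$$
Only those $j$ with $j+e'\le\dim p_1(Z)$ contribute, since otherwise $h_1^{j+e'}$ vanishes on $Z$. By (4), $j=s$ is among them.

For each such $j$, the displayed intersection number is positive by the multidegree criterion. A set of factors involving $\lambda$, $A$ or two clusters has image of dimension $z$. The condition for the first cluster is the restriction on $j$, and the other clusters are not small. So every term is positive for large $d$, which proves (5). Q.E.D.

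## Conclusion

For $k\ge9$, the varieties with no $k$-secant lines form finitely many families exactly when such lines are expected to exist, in every dimension and codimension. For $3\le k\le8$ the same is proved here when $N\ge4c-2$.

The cases with $k\le8$ and $N<4c-2$ are not covered, and we have not computed $d_0(N)$. In particular, the classification of surfaces in $\pn{6}$ conjectured in [7] is a separate question. The restriction on $N$ is used to make the Chern classes of $X$ numerical and to keep $X$ away from the singularities of $Y$. We expect that the finiteness statement does not need it.

**Conjecture.** *For all $N$, $c$ and $k$ with $k(c-1)\le2N-2$, the smooth varieties of codimension $c$ in $\mathbf P^N$ with no $k$-secant lines have bounded degree.*
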